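\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ast}{A_{\mathrm{stat}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Echoes and the rate of $\e$-invisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ilyashenko and Volk found balls of radius $c/n^2$ in the space of step skew products with $k$-dimensional fiber and Lipschitz constant below $2$, in which a large part of the statistical attractor is visited with frequency at most $2^{-n^k}$. For every $k\ge2$ we enlarge the radius to $c/n$ and lower the frequency to
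$$
2^{-n^{k(1+c\log n)}},
$$
where $c$ is an absolute constant. The invisible part is everything outside a ball of radius $1/n$ in the fiber. The perturbed fiber maps need only be $C^1$-close to the original ones; no closeness of the inverses is required.

No argument based on $C^0$-estimates can give such a rate. We prove that the best rate that survives all perturbations of $C^0$-size $\delta$ is $2^{-\Theta(\delta^{-k})}$.

\medskip
\noindent\textbf{Keywords:} statistical attractor, invisibility, skew product, renormalization
\end{abstract}

\section{Introduction}

The statistical attractor records where typical orbits spend a positive share of their time. It does not record how large that share is. A region may contain a macroscopic piece of the attractor and still be visited with a frequency $\e$ too small for any experiment to detect. Such a region is called $\e$-invisible. The phenomenon is of interest when the map has a moderate Lipschitz constant and the invisibility persists in a ball of systems whose radius is incomparably larger than $\e$. The basic quantitative problem is how small $\e$ can be for a given radius.

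Ilyashenko and Negut~\cite{IN} discovered the effect. They obtained $\e=2^{-n}$ on a ball of radius $1/(4n^2)$ of skew products with circle fiber; see also~\cite{GNSS} for fibers of higher dimension. Thurston asked whether the rate can be a tower of exponentials, of height growing with the dimension. In response, Ilyashenko and Volk~\cite{IV} reached $\e=2^{-n^k}$ on a ball of radius $c/n^2$ of step skew products with fiber $S^k$. In these results $\log(1/\e)$ is a power of the inverse radius.

We show that $\log(1/\e)$ can grow faster than any power, already for the fiber $S^2$. We also show that the answer to Thurston's question depends on how a perturbation is measured. For the $C^0$-distance we find the optimal rate: $\log(1/\e)$ is of the order of the $k$-th power of the inverse radius. If both the fiber maps and their inverses must be $C^1$-close, as in~\cite{IV}, then every rate occurs, but for a degenerate reason: such a ball need not contain even tiny translates of its center. Our main theorem concerns the $C^1$-distance between the fiber maps alone, which has no such defect. We do not know whether its rate is optimal.

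The construction forces an orbit through a long corridor before it can reach the invisible region. A perturbation of size $r$ appears to destroy all details finer than $r$, which leaves room for only $r^{-k}$ positions in the corridor. However, a $C^1$-small perturbation is almost constant on a small set. If a small ball travels around a short loop and is turned over on the way, the constant part cancels. The return map is then accurate enough to carry a new corridor on a finer scale. Each repetition of this step costs only a constant factor in the admissible derivative of the perturbation, so about $\log(1/r)$ levels can be nested.

The cancellation is borrowed from the spin echo~\cite{Hahn} and from dynamical decoupling in quantum control~\cite{VKL}; the nesting is analogous to concatenated decoupling~\cite{KL}. As in~\cite{IN,IV}, invisibility comes from a long run of one symbol in the base. As in~\cite{IV}, the attractor is located by Hutchinson's covering argument~\cite{Hut} and Negut's critical words. Our $C^0$ bound is in the spirit of the bounds on the memory of noisy systems in~\cite{BRS}.

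\section{Main Theorem}

Let $F$ be a homeomorphism of a compact metric space $X$ carrying a finite Borel measure.

\begin{Def}
The \emph{statistical attractor} $\Ast(F)$ is the smallest closed set each of whose neighborhoods is visited with frequency one by almost every orbit. A set $U\subset X$ is \emph{$\e$-invisible} if for almost every $x$
$$
\limsup_{N\to\infty}\frac1N\#\{0\le t<N \mid F^t(x)\in U\}\le\e .
$$
\end{Def}

Fix $k\ge2$ and put $m=2^k$. Let $\Sigma$ be the space of two-sided sequences in an alphabet of $m$ letters, with the uniform Bernoulli measure and the shift $\sigma$. This is the product of $k$ two-symbol shifts.

Balls $B(x,\varrho)$ are closed. Put $Q=[-1,2]^k$, $o=(1,\dots,1)$ and $E=B(o,10^4k)$. The fiber is the sphere $M=\bbR^k\cup\{\infty\}$, with a metric that is Euclidean on $E$. To be definite, we take the metric $\Lambda(|x-o|/(10^4k))\,|dx|$, where $\Lambda$ is a fixed smooth function with $\Lambda=1$ on $[0,1]$, $\Lambda(t)=\mathrm{const}\cdot t^{-2}$ for $t\ge2$, and $-2\le t\Lambda'/\Lambda\le0$. The space $X=\Sigma\times M$ carries the product measure, and $\pi\colon X\to M$ is the projection.

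A \emph{step skew product} is a map
$$
F(\omega,x)=(\sigma\omega,f_{\omega_0}(x)),
$$
where the $f_i$ are $C^1$-diffeomorphisms of $M$. The \emph{distortion} of a diffeomorphism $f$ is $\max(\Lip f,\Lip f^{-1})$. The distortion of $F$ is the largest distortion of its fiber maps. We compare step skew products by three distances:
$$
d_0=\max_i d_{C^0}(f_i,g_i),\qquad d_1=\max_i d_{C^1}(f_i,g_i),\qquad d_\pm=\max_i d_{C^1}(f_i^{\pm1},g_i^{\pm1}).
$$
Thus $d_0\le d_1\le d_\pm$, and $d_\pm$ is the distance of~\cite{IV}. For $n>100$ and $\nu=1/n$ let
$$
Q^-=[5\nu,1-5\nu]^k,\qquad Q^+=[-2\nu,1+2\nu]^k,\qquad R=\pi^{-1}\big(Q\setminus B(o,\nu)\big).
$$

\begin{Thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For all $k\ge2$ and $n>100$ there is a step skew product $F$ such that every step skew product $G$ with $d_1(F,G)\le c/n$ has distortion at most $1.9$, satisfies
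\begin{equation}\label{eq:attr}
Q^-\subset\pi\Ast(G)\subset Q^+,
\end{equation}
and has $R$ as an $\e$-invisible set with
$$
\e=2^{-n^{k(1+c\log n)}}.
$$
\end{Thm}

\begin{Rem}
The main theorem of~\cite{IV} gives~\eqref{eq:attr} on a $d_\pm$-ball of radius $c/n^2$, with the slab $-2\nu<x_k<1/10$ invisible at the rate $2^{-n^k}$. Our set $R$ contains this slab and the whole of $\pi^{-1}Q^-$. We make no claim about structural stability.
\end{Rem}

The next theorem determines the optimal rate for $d_0$. It shows that the bound on the derivative of the perturbation is indispensable in Theorem~\ref{thm:main}.

\begin{Thm}\label{thm:C0}
Fix $k\ge2$ and $n>100$. There are $c',C'>0$ such that the following holds for all small $\delta$.

A) There is a step skew product $F$ of distortion at most $1.9$, satisfying~\eqref{eq:attr}, such that $R$ is $2^{-c'\delta^{-k}}$-invisible for every $G$ with $d_0(F,G)\le\delta$.

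B) For every step skew product $F$ of distortion at most $2$ and every $z\in\pi\Ast(F)$, there is $G$ with $d_0(F,G)\le\delta$ for which $\pi^{-1}B(z,\delta)$ is not $2^{-C'\delta^{-k}}$-invisible.
\end{Thm}

Our reason for working with $d_1$ is that the problem degenerates for $d_\pm$.

\begin{Prop}\label{prop:pm}
If $d_1$ is replaced by $d_\pm$, Theorem~\ref{thm:main} holds with any prescribed $\e>0$, the constant $c$ being independent of $\e$.
\end{Prop}

For $d_1$ we expect the order $\log\log(1/\e)\asymp\log^2 n$ to be the true one. The missing half is the following statement, which we have not proved.

\begin{Con}
Let $r<1/2$. Suppose that every $G$ in a $d_1$-ball of radius $r$ has distortion at most $2$ and that $\pi\Ast(G)$ contains a given point $z$. Then for some $G$ in this ball the set $\pi^{-1}B(z,r)$ is not $\e$-invisible, where $\log\log(1/\e)=C_k\log^2(1/r)$.
\end{Con}

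Section~\ref{sec:plugs} builds the corridor and contains the main idea. Section~\ref{sec:center} inserts it into a skew product. Sections~\ref{sec:invis} and~\ref{sec:attr} prove Theorem~\ref{thm:main}, and Section~\ref{sec:other} treats $d_0$ and $d_\pm$. The letter $C$ denotes absolute constants; in particular, they do not depend on $k$.

\section{Construction of the corridor}\label{sec:plugs}

Let $\be$ be the first basis vector of $\bbR^k$ and $S(x)=x+\be$. The line $\bbR\be$ is called the axis.

\subsection{Elementary maps}

\begin{Lem}\label{lem:ext}
Let finitely many closed sets $K_j\subset\bbR^k$ carry vectors $v_j$ such that $|v_j-v_l|\le\frac1{100}\dist(K_j,K_l)$. Then there is a smooth diffeomorphism $h$ of $\bbR^k$ with $\|Dh-I\|\le\frac1{50}$ and $h(x)=x+v_j$ on $K_j$.
\end{Lem}

\begin{proof}
The map equal to $v_j$ on a sufficiently thin neighborhood of $K_j$ is $\frac1{50}$-Lipschitz. By Kirszbraun's theorem it extends to $\bbR^k$ with the same constant. Convolve the extension with a narrow kernel and add the identity.
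\end{proof}

A \emph{slow cutoff} is a translated and rescaled copy of the function $\tau(|x|)$. Here $\tau\colon[0,\infty)\to[0,1]$ is a fixed smooth function of compact support, with $\tau=1$ on $[0,1]$ and $t|\tau'(t)|\le10^{-3}$. It produces the familiar slow twists (see, e.g.,~\cite{Da}).

\begin{Lem}\label{lem:twist}
Let $A=\lambda O$ with $O\in SO(k)$ and $\frac12\le\lambda\le1$. There is a smooth diffeomorphism $W$ of distortion at most $1.01/\lambda$, equal to $A$ on $B(0,1)$ and to the identity outside $B(0,C)$, such that $|W(x)|\le|x|$.
\end{Lem}

\begin{proof}
Write $A=e^L$, where $L-(\log\lambda)I$ is skew-symmetric and $\|L\|\le4$. Put $W(x)=e^{\tau(|x|)L}x$. Then $DW(x)$ is $e^{\tau(|x|)L}$ times a matrix within $0.004$ of $I$. A proper local diffeomorphism of $\bbR^k$ is a diffeomorphism.
\end{proof}

We also fix a radial diffeomorphism $\Theta$, the \emph{focusing map}. It is supported in the interior of $B(0,\frac14)$, equals $0.95x$ on $B(0,\frac1{10})$, and satisfies $\|D\Theta-I\|\le0.05$.

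\subsection{Plugs}

The term comes from Wilson's local modifications of flows~\cite{Wi}.

\begin{Def}\label{def:plug}
A \emph{plug of size} $D\ge10$ is a smooth diffeomorphism $\varphi$ of $\bbR^k$ of distortion at most $1.1$, with two marked points on the axis, the \emph{entrance} $a$ and the \emph{exit} $b=a+D\be$. We require $S^{-1}\varphi$ to be supported in the interior of the ball $B_\varphi$ with diameter $[a-\be/2,\,b-\be/2]$.

A continuous map $g\colon B_\varphi\to\bbR^k$ has \emph{delay} $T$ if for every $x\in B(a,1/D)$ there is $t\ge T$ such that
$$
x,g(x),\dots,g^{t-1}(x)\in B_\varphi,\qquad g^t(x)\in B(b,\tfrac1{10}).
$$
The plug has \emph{type} $(\delta,r,T)$ if $\varphi+u$ has delay $T$ whenever $|u|\le\delta$ and $\Lip u\le r$ on $B_\varphi$. The value $r=\infty$ means that $u$ is merely continuous.
\end{Def}

We call $B(a,1/D)$ and $B(b,\frac1{10})$ the entrance and exit balls. The \emph{trivial plug} $\varphi=S$, $D=20$, has type $(\frac1{400},\infty,1)$.

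We shall use two operations on plugs. The first increases $T$ at the expense of $\delta$. The second restores $\delta$ to an absolute constant and costs only a constant factor in $r$.

\subsection{Plugs in series}

Let $0<\ell\le\frac1{10}$. An \emph{$\ell$-track} is a polygonal line in $B(0,1)$ from $-\be$ to $\be$, continued by the two outer rays of the axis, with the following properties. Its edges have length at least $\ell$. Non-adjacent edges, the rays included, are at distance at least $\ell$. Adjacent edges form angles in $[\pi/6,\pi]$. We write $N$ for the number of bounded edges.

\begin{Lem}\label{lem:tracks}
A) There is a $\frac1{10}$-track with $N\ge2^{c_0k}$, where $c_0>0$ is absolute.

B) For all small $\ell$ there is an $\ell$-track with $N\ge c_k\ell^{-k}$, where $c_k>0$ depends only on $k$.
\end{Lem}

\begin{proof}
A) Take a maximal family of unit vectors orthogonal to $\be$ whose mutual scalar products have modulus at most $\frac1{100}$. Each vector excludes a set of normalized measure at most $2e^{-(k-1)/20000}$ from the unit sphere of $\be^\perp$. So the family has at least $\max(1,\frac12e^{(k-1)/20000})$ members. Join $-\be$, these vectors in any order, and $\be$. Edges are longer than $1$, non-adjacent edges are more than $0.9$ apart, and all angles exceed $\pi/4$.

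B) Run row by row through a cubic grid of mesh $3\ell$ in a cube inscribed in $B(0,\frac1{10})$. Start in the layer with the least first coordinate and end in the layer with the greatest. Join the two ends to $-\be$ and $\be$.
\end{proof}

\begin{Lem}[Series lemma]\label{lem:series}
There is an absolute constant $D_0$ with the following property. Given an $\ell$-track with $N$ bounded edges, and a plug of size at most $D$ and type $(\delta,r,T)$ with $\delta\le1$, there is a plug of size at most $D_0$ and type
$$
\big(c(D)\,\ell\delta,\ r,\ NT\big).
$$
Here $c(D)>0$ depends on $D$ only.
\end{Lem}

\begin{proof}
Let $\varphi$ be the given plug and $D_\varphi$ its size. Round each corner of the track by a circular arc touching the edges at distance $\ell/10$ from the vertex. Dilate the result by a large absolute factor $H$, and parametrize it by arc length. The conditions on the track give, for the resulting curve $\gamma$,
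\begin{equation}\label{eq:curve}
\begin{split}
|\gamma(w)-\gamma(w')|&\ge C^{-1}\min(|w-w'|,H\ell),\\
|\gamma'(w)-\gamma'(w')|&\le\frac{C}{H\ell}\,|\gamma(w)-\gamma(w')|,
\end{split}
\end{equation}
with $C$ independent of $H$. Outside $B(0,1.1H)$ the curve is the axis. Put $s_*=s_0\ell$, where $s_0$ is small depending on $D$, and define the speed
$$
s(x)=\min\big(1,\ s_*+\dist(x,B(0,2H))/H\big).
$$

\emph{The map.} Define points $x_t=\gamma(w_t)$ and numbers $s_t=s(x_t)$, starting from $x_0=-5H\be$. Call $t$ \emph{special} if $x_t$ is the first point past the midpoint of a bounded edge, and \emph{ordinary} otherwise. Set $w_{t+1}=w_t+s_t$ for ordinary $t$, and $w_{t+1}=w_t+s_*D_\varphi$ for special $t$. Stop at the first point $x_{t_{\max}}$ at or beyond $5H\be$.

For ordinary $t<t_{\max}$ let $K_t=B(x_t,s_t/4)$. For special $t$ let $K_t$ be the image of $B_\varphi$ under a similarity of ratio $s_*$ taking $a,b$ to $x_t,x_{t+1}$. In both cases $K_t$ carries the vector
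$$
v_t=\gamma(w_t+s_t)-\gamma(w_t).
$$
The set $\{|x|\ge4H\}$ carries $\be$.

We check the hypothesis of Lemma~\ref{lem:ext}. For large $H$, distinct points satisfy $|x_t-x_{t'}|\ge0.9\max(s_t,s_{t'})$. Further,
$$
|v_t-v_{t'}|\le|s_t-s_{t'}|+\int_0^{\min(s_t,s_{t'})}|\gamma'(w_t+w)-\gamma'(w_{t'}+w)|\,dw\le\frac CH|x_t-x_{t'}|.
$$
Indeed, if $\min(s_t,s_{t'})=s_*\le\ell$, this follows from~\eqref{eq:curve}. Otherwise both points are outside $B(0,2H)$ and the integrand vanishes.

Two ordinary balls satisfy $\dist(K_t,K_{t'})\ge|x_t-x_{t'}|/3$. A special ball is disjoint from the other balls on the middle half of its edge, and they carry the same vector. All remaining points are at distance at least $H\ell/C\ge10Ds_*$ from its point $x_t$, so the same inequality holds for them. Finally, $v_t=\be$ if $|x_t|\ge3H$, and the other balls are at distance at least $H-1$ from $\{|x|\ge4H\}$.

Thus Lemma~\ref{lem:ext} applies for a large absolute $H$, and gives $h$. Let $\psi$ be the copy of $\Theta$ scaled by $s_t$ on each ordinary ball, the copy of $S^{-1}\varphi$ on each special ball, and the identity elsewhere. Put $\Phi=h\circ\psi$. Since $h$ is a translation on each $K_t$, the distortion of $\Phi$ is at most $1.1$. On a special ball $\Phi$ is a copy of $\varphi$. With entrance $x_0$ and exit $x_{t_{\max}}$, it is a plug of size at most $D_0:=10H+1$.

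\emph{The perturbation.} Let $|u|\le s_*\delta/(100D)$ and $\Lip u\le r$. Follow an orbit of $\Phi+u$ from the entrance ball, and let $s_t\eta_t$ be its distance from $x_t$ when it arrives near $x_t$. Then $\eta_0\le\frac1{10}$. If $t$ is ordinary and $\eta_t\le\frac1{10}$, the inequality $s_{t+1}\ge(1-1/H)s_t$ gives
$$
\eta_{t+1}\le0.96\,\eta_t+\frac1{100D}\le\frac1{10}.
$$
Each special index is immediately preceded by at least $1/s_0$ ordinary ones. For small $s_0$ this gives $\eta_t\le1/D$ at a special index $t$. In the coordinates of $\varphi$, the perturbation on $K_t$ is bounded by $\delta$ and is $r$-Lipschitz. So the orbit spends at least $T$ steps in $K_t$ and then has $\eta_{t+1}\le\frac1{10}$. There are $N$ special indices, and the lemma follows with $c(D)=s_0/(100D)$.
\end{proof}

\subsection{The echo}

\begin{Lem}[Echo lemma]\label{lem:echo}
There are absolute constants $D_1,C_1,\delta_0>0$ with the following property. Given a plug of size at most $D_0$ and type $(r,r,T)$ with $r\le1$, there is a plug of size at most $D_1$ and type $(\delta_0,r/C_1,T)$.
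\end{Lem}

\begin{proof}
Translate the given plug $\varphi$ along the axis so that $B_\varphi=B(0,D/2)$. We shall realize $\varphi$ as the return map of a loop with long steps, and rescale at the end.

There are diagonal matrices $J_1,J_2,J_3,J_4\in SO(k)$ with entries $\pm1$ such that
\begin{equation}\label{eq:sum}
J_4=I,\qquad J_1+J_2+J_3+J_4=0 .
\end{equation}
For even $k$ take $-I,I,-I,I$. For odd $k$ use these on the last $k-3$ coordinates, and the sign patterns $(+,-,-)$, $(-,+,-)$, $(-,-,+)$, $(+,+,+)$ on the first three. By Lemma~\ref{lem:twist} there are an absolute integer $m_0$ and twists $W^{(j)}$, equal to $J_j$ on $B(0,D_0)$ and supported in $B(0,m_0)$. We take $W^{(4)}=\id$. Put
$$
\varrho=D/2+m_0,\qquad K=B(0,\varrho),\qquad Z=10(D_0+m_0),
$$
$$
a'=a-m_0\be=(\tfrac12-\varrho)\be,\qquad b'=b+m_0\be=(\tfrac12+\varrho)\be .
$$

\emph{The loop.} Let $q$ be a large absolute multiple of $4$. Define
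$$
\Gamma(w)=\frac{qZ}{2\pi}\Big(\sin\frac{2\pi w}q,\ 1-\cos\frac{2\pi w}q,\ 0,\dots,0\Big),\qquad z_i=\Gamma(i)+\frac iq\,\be ,
$$
so that $z_0=0$ and $z_q=\be$. For $0\le i<q$ the ball $z_i+K$, called the $i$-th \emph{cabin}, carries the vector $v_i=z_{i+1}-z_i$. The vector $Z\be$ is carried by the set $\{|x|\ge qZ\}$ and by the \emph{small balls}, of radius $\frac14$, centered at
$$
a'-jZ\be\quad(1\le j\le2q),\qquad b'+jZ\be\quad(0\le j<2q).
$$

We check the hypothesis of Lemma~\ref{lem:ext}. For two cabins, $|v_i-v_j|\le\frac{2\pi}q|\Gamma(i)-\Gamma(j)|$, while their distance is at least $\frac12|\Gamma(i)-\Gamma(j)|$. A cabin is at distance at least $qZ/2$ from $\{|x|\ge qZ\}$, and $|v_i-Z\be|\le3Z$. To compare a cabin with a small ball, let $y_i=\frac{qZ}\pi\sin^2\frac{\pi i}q$ be the second coordinate of $z_i$. Then
\begin{equation}\label{eq:height}
|v_i-Z\be|\le2\sqrt{\pi Zy_i/q}+8Z/q .
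\end{equation}
If $y_i\ge Z$, the distance to the small balls is at least $y_i/2$. If $y_i<Z$, then either $i\le\sqrt q$ or $1\le q-i\le\sqrt q$. Accordingly the first coordinate of $z_i$ is $iZ$ or $1-(q-i)Z$, up to an error $O(Zq^{-1/2})$. Without this error, the projection of the cabin to the axis would be at distance at least $\frac12$ from the centers of all small balls. So for large $q$ the cabin is at distance at least $\frac18$ from these balls. In both cases the ratio of~\eqref{eq:height} to the distance is $O(Zq^{-1/2})$. Hence Lemma~\ref{lem:ext} gives $h$ for a large absolute $q$. We also require $q\ge ZD_0$.

\emph{The turns.} Put $W_0=\id$. For $(j-1)q/4<i\le jq/4$ put $W_i=W^{(j)}$ and $J(i)=J_j$. Let $\psi=W_1S^{-1}\varphi$ on $K$, let
$$
\psi(z_i+x)=z_i+W_{i+1}W_i^{-1}(x)\qquad(x\in K,\ 1\le i<q),
$$
and let $\psi=\id$ outside the cabins. Put $\Phi=h\circ\psi$. Its distortion is at most $1.1$, because $h$ is a translation on each cabin and $W_1$ is an isometry on $B_\varphi$. For $x\in K$ and $1\le i\le q$ we have $\Phi^i(x)=z_i+W_iS^{-1}\varphi(x)$. In particular,
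\begin{equation}\label{eq:return}
\Phi^q=\varphi\quad\text{on }K .
\end{equation}
Let $a''=a'-2qZ\be$ and $b''=b'+2qZ\be$. After scaling by $1/Z$, the map $\Phi$ with entrance $a''$ and exit $b''$ is a plug of size between $4q$ and $D_1:=4q+1$. We keep the unscaled coordinates. In them the entrance ball has radius at most $1/(2D_0)$, and the exit ball has radius at least $1$.

\emph{Entering and leaving.} Put $t_0=q(m_0+2)$. A point of the entrance ball passes through the small balls and reaches $K$ near $a'$. It then makes $m_0$ circuits, each starting in $K\setminus B_\varphi$, and by~\eqref{eq:return} each circuit shifts it by $\be$. So $\Phi^{t_0}$ translates the entrance ball into $B(a,1/(2D_0))$. Likewise $\Phi^{t_0}$ translates $B(b,\frac1{10})$ to $B(b'',\frac1{10})$.

Now let $g=\Phi+u$, where
$$
|u|\le\delta_1:=2^{-t_0}/(2D_0),\qquad \Lip u\le r/C_1,\qquad C_1:=\max(q^2Z,2^q).
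$$
Then $\Lip g\le2$, and during $t_0$ steps the orbits just described change by at most $1/(2D_0)$. They stay in the ball of the new plug. So $g^{t_0}$ sends the new entrance ball into that of $\varphi$, and the exit ball of $\varphi$ into the new one.

\emph{The cancellation.} Let $x\in B_\varphi$. Since $q\delta_1\le D_0/2$, its $g$-orbit makes a circuit within distance $D_0$ of the points $z_i$, where all the twists are linear. As $J(i)^2=I$, induction gives
$$
g^i(x)=z_i+J(i)\Big(S^{-1}\varphi(x)+\sum_{l=0}^{i-1}J(l+1)\,u(g^l(x))\Big),\qquad1\le i\le q .
$$
By~\eqref{eq:sum}, $\sum_{l=0}^{q-1}J(l+1)=0$. Therefore $g^q=\varphi+U$ on $B_\varphi$, where
$$
U(x)=\sum_{l=0}^{q-1}J(l+1)\big(u(g^l(x))-u(0)\big).
$$
Since $|g^l(x)|\le qZ$, we obtain
$$
|U|\le q^2Z\Lip u\le r,\qquad\Lip U\le2^q\Lip u\le r .
$$
So $g^q$ has delay $T$ on $B_\varphi$. Together with the previous step this proves the lemma, with $\delta_0=\delta_1/Z$.
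\end{proof}

\subsection{The cascade}

\begin{Prop}\label{prop:cascade}
There are absolute constants $c_1,r_0>0$ such that for all $k\ge2$ and $0<r\le r_0$ there is a plug of size at most $D_1$ and type $(\delta_0,r,T)$ with
$$
T\ge\exp\big(c_1k\log^2(1/r)\big).
$$
\end{Prop}

\begin{proof}
Note that $\delta_0\le\frac1{400}$ and $D_1\ge D_0\ge20$. Take the track of Lemma~\ref{lem:tracks}A, and put $C_2=\max(C_1,10/c(D_1))$. We claim that for every $j\ge1$ there is a plug of size at most $D_1$ and type
$$
\big(\delta_0,\ \delta_0C_2^{-j},\ N^{j(j-1)/2}\big).
$$
For $j=1$ take the trivial plug. Given the $j$-th plug, apply the Series lemma $j$ times. The result has size at most $D_0$ and type $(\delta_0C_2^{-j},\delta_0C_2^{-j},N^{j(j+1)/2})$. The Echo lemma turns it into the $(j+1)$-st plug. It remains to take the largest $j$ with $\delta_0C_2^{-j}\ge r$ and to recall that $N\ge2^{c_0k}$.
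\end{proof}

\section{Construction of the central skew product}\label{sec:center}

Let $\varphi$ be any plug of size at most $D_1$. We build a skew product $F$ in which one fiber map, the \emph{clock}, leads points through a copy of $\varphi$, while all the others send them back to the start. No constant below depends on $\varphi$.

\subsection{The clock and the reset}\label{ss:clock}

We control only the orbits that enter the plug through its entrance ball. For this reason all restarted orbits will be placed in one box, which the clock gathers into that ball.

Write $x=(x_1,x_\perp)$ and put $\lambda=\frac35$. Let $\Delta\subset\bbR^{k-1}$ be the product of $[-0.31,0.31]$ and the ball of radius $0.31$ about $0$ in $\bbR^{k-2}$. Define
$$
P=[-1,-\lambda]\times\Delta,\qquad Y=[-1,0.01]\times\Delta,
$$
and let $Y^+$ be the closed $0.005$-neighborhood of $Y$. Let $\beta$ be the similarity of ratio $\lambda$ that makes a quarter turn in the $(x_1,x_2)$-plane and takes the center of $Y$ to $-0.8\be$. The first two factors of $\beta(Y)$ are $[-0.986,-0.614]$ and $[-0.303,0.303]$. Hence
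\begin{equation}\label{eq:beta}
P\text{ contains the $0.004$-neighborhood of }\beta(Y^+).
\end{equation}

\begin{Lem}\label{lem:clock}
There are absolute constants $s\in(0,1)$, $t_1\in\mathbb N$, $C_3\ge2$ and a smooth diffeomorphism $\alpha$ of $\bbR^k$ of distortion at most $1.75$ such that:

1) $\alpha(x)=x+s\be$ outside $B(0,C_3)$;

2) on a ball $B_*\subset Y$ centered on the axis, $\alpha$ is a copy of $\varphi|_{B_\varphi}$ scaled by $s$;

3) $\alpha^t(P)\subset Y$ for $t\le t_1$, and $\alpha^{t_1}(P)$ lies within $s/(2D_1)$ of the entrance of this copy;

4) in the half-space to the right of $B_*$, the map $\alpha$ increases $x_1$ by $s$ and multiplies $x_\perp$ by a factor in $[\lambda,1]$.
\end{Lem}

\begin{proof}
Let $j_0$ be a large absolute integer. Place intervals $I_0=[-1,-\lambda]$, $I_1,\dots,I_{j_0}$ from left to right, with $|I_j|=(1-\lambda)\lambda^j$ and with gaps of length $j_0^{-2}$. They all lie to the left of $1/j_0$. Consider the piecewise linear homeomorphism of $\bbR$ that has slope $\lambda$ on $I_0,\dots,I_{j_0-1}$, has slope $1$ elsewhere, and maps $I_0$ onto $I_1$. It maps $I_j$ onto $I_{j+1}$ for $j<j_0$. To the right of $I_{j_0-1}$ it is the shift by $s:=j_0^{-2}+|I_{j_0}|$.

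Smooth this map by convolution with a narrow kernel, and call the result $\id+w$. Then $s\le w\le0.41$ and $|w'|\le0.4$. The $j_0$-th image of $I_0$ is an interval $[y,y']$ with $y'-y\le\lambda^{j_0}$ and $y'\le2/j_0$, and $w=s$ on $[y,\infty)$.

Put $a_*=(y+j_1s)\be$, and let $\tau_1$ be the slow cutoff about $a_*$ scaled to equal $1$ on $B(a_*,D_1s)$. Here $j_1$ is an absolute integer, independent of $j_0$, so large that $\tau_1$ vanishes outside $B(a_*,(j_1-1)s)$. Let $\tau_2$ be the slow cutoff about $0$ scaled to equal $1$ on $B(0,2)$. Define
$$
v(x)=\tau_2(x)\Big(w(x_1),\ -(1-\lambda)(1-\tau_1(x))\,x_\perp\Big)+(1-\tau_2(x))\,s\be .
$$
Then $\|Dv\|\le0.41$, so $\id+v$ is a diffeomorphism of distortion at most $1.75$. It is the shift by $s\be$ on $B(a_*,D_1s)$. Precompose it with the copy of $S^{-1}\varphi$ that is scaled by $s$ and has entrance $a_*$. This is $\alpha$.

Properties 1, 2 and 4 are immediate for large $j_0$. During the first $j_0$ steps the image of $P$ avoids the support of $\tau_1$, so $x_\perp$ is multiplied by $\lambda^{j_0}$. Each of the next $j_1$ steps starts outside $B_*$, adds $s$ to $x_1$, and does not increase $|x_\perp|$. After $t_1=j_0+j_1$ steps the image is within $2\lambda^{j_0}$ of $a_*$. This is at most $s/(2D_1)$ for large $j_0$, which gives property 3.
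\end{proof}

\subsection{The fiber maps}\label{ss:fiber}

\begin{Lem}\label{lem:vectors}
There is an absolute $\rho\in(0,\frac1{10}]$ such that for every $k\ge2$ there are unit vectors $p_0,\dots,p_{m-2}$, not necessarily distinct, with $\max_i\langle x,p_i\rangle\ge4\rho|x|$ for all $x\in\bbR^k$.
\end{Lem}

\begin{proof}
Take a maximal family of unit vectors with mutual angles at least $80^\circ$. Every direction is within $80^\circ$ of one of them. The open caps of radius $40^\circ$ about them are disjoint, and each has normalized measure at least $(\sin40^\circ)^{k-1}/(2k)$. Since $\sin40^\circ>\frac12$, the family has at most $2^k-1$ members for large $k$. For the finitely many remaining $k$, use the $k+1\le2^k-1$ vertices of a regular simplex.
\end{proof}

Rotate and number these vectors so that $p_0=-\be$ and $\langle p_0,p_1\rangle<0$. Denote the $m$ letters by $0,1,\dots,m-2$ and $*$.

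Until the end of Section~\ref{sec:attr} we describe points by the coordinate $100n(o-x)$, again denoted by $x$. The distances $d_0,d_1$ keep their original meaning. In the new coordinate $B(o,\nu)$ becomes $B(0,100)$, and
$$
Q^-=[500,100n-500]^k,\quad Q^+=[-200,100n+200]^k,\quad E=B(0,10^6nk).
$$
Choose a smooth $2$-Lipschitz function $\xi$ on $\bbR$ such that
$$
\xi(t)=t\ \text{ on }[-3,3],\qquad\xi\ge1\ \text{ on }[1,100n-1],
$$
$$
\xi(-200)\ge1,\qquad\xi(100n+200)\le-1,\qquad\xi(t)=-t\ \text{ for }|t|\ge1000n .
$$
For a small absolute $\kappa\le\rho^2$ define the background maps
$$
\bar f_i(x)=x+\kappa(p_i-x)\quad(i\ne*),\qquad\bar f_*(x)=x+\kappa\big(\xi(x_1),\dots,\xi(x_k)\big).
$$
Each of them sends $Q^+$ into itself with margin at least $\kappa$. We modify them in two places.

\emph{In the ball $\Omega=B(p_0,\frac14)$.} Let $\chi$ be a standard radial bump function supported in the interior of $\Omega$ and equal to $1$ on $B(p_0,\frac18)$. Scale the whole picture of Subsection~\ref{ss:clock} by a small absolute factor $\zeta\le\kappa$. Place it so that the fixed point of $\beta$ is $p_0$ and the positive half of its axis passes through $p_1$. We keep the names $P,Y^+,B_*,\alpha,\beta$. Put
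$$
f_1=\chi\alpha+(1-\chi)\bar f_1,\qquad f_i=\big(\chi\bar f_0+(1-\chi)\bar f_i\big)\circ W\quad(i\ne1).
$$
Here $W$ is a twist from Lemma~\ref{lem:twist}, centered at $p_0$, supported in $B(p_0,\frac18)$, and equal to $\bar f_0^{-1}\beta$ on a ball about $p_0$ of absolute radius. We choose $\zeta$ so that this last ball contains the scaled copy of $B(0,C_3)$. Thus
$$
f_1=\alpha\quad\text{and}\quad f_i=\beta\ \ (i\ne1)\qquad\text{on }Y^+ .
$$
Outside $B(p_0,\frac18)$ all derivatives are within $C\kappa$ of $I$. So the $f_i$ are proper local diffeomorphisms, hence diffeomorphisms, of distortion at most $1.8$. Moreover, $f_i(\Omega)=\bar f_i(\Omega)$.

\emph{Far from the cube.} The difference $\bar f_i(x)-(1-\kappa)x$ is $3\kappa$-Lipschitz and bounded by $3000\kappa n\sqrt k$. Cut it off between one quarter and one half of the radius of $E$. Now $f_i(x)=(1-\kappa)x$ farther out, so $f_i$ extends to $M$. By the condition on $\Lambda$, this homothety has distortion at most $(1-\kappa)^{-1}$ on $M$.

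This completes the construction of $F$. Its distortion is at most $1.8$. Every $f_i$ maps $E$ and $Q^+$ into themselves with margin at least $\kappa$, and
\begin{equation}\label{eq:f0}
|f_0(x)-p_0|\le(1-\kappa/2)\,|x-p_0|\qquad(x\in E).
\end{equation}

\section{The invisibility of $R$}\label{sec:invis}

We say that $G$ \emph{has delay $T$} if the map $g_1|_{B_*}$, written in the coordinates of the plug, has delay $T$. In the original metric the plug is scaled by $c_2\nu$, where $c_2=\zeta s/100$ is absolute. So if the plug has type $(\delta,r,T)$, then
\begin{equation}\label{eq:delay}
d_0(F,G)\le c_2\nu\delta\ \text{ and }\ d_1(F,G)\le r\quad\Longrightarrow\quad G\text{ has delay }T .
\end{equation}

In this section we assume that $G$ has delay $T\in\mathbb N$ and that $d_0(F,G)\le c_3\nu$, where $c_3$ is a sufficiently small absolute constant. In the new coordinate the maps $u_i=g_i-f_i$ then satisfy $|u_i|\le100c_3$ on $E$. Let $B_\infty$ be the ball of radius $1$ about $\infty$ in the metric of $M$.

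\begin{Lem}\label{lem:dyn}
1) Every $g_i$ maps $E$ and $Q^+$ into themselves. Every orbit in the fiber either enters $E$ or stays in $B_\infty$ forever.

2) $g_i(Y^+)\subset P$ for $i\ne1$, and $g_0^{T_0}(E)\subset P$ for some $T_0\le C\log(kn)$.

3) $g_1^t(P)\subset Y^+$ for $0\le t\le T$.

4) $g_1^t(P)\subset B(p_1,\frac1{10})$ for some $t$.
\end{Lem}

\begin{proof}
The inclusions in 1) hold because of the margins. Outside $E\cup B_\infty$ the homothety increases the distance from $\infty$ by at least $\kappa$, so each $g_i$ increases it by at least $\kappa/2$. This proves 1).

The first claim of 2) follows from~\eqref{eq:beta}. The same relation shows that $P$ contains $B(p_0,0.004\zeta)$, so the second claim follows from~\eqref{eq:f0}.

During $t_1$ steps the $g_1$-orbit of a point of $P$ deviates from its $f_1$-orbit by at most $2^{t_1}\cdot100c_3$. By Lemma~\ref{lem:clock} it stays in $Y^+$ and arrives in the entrance ball. It then spends at least $T$ steps in $B_*$, which proves 3), and reaches the exit ball.

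Consider an $f_1$-orbit starting in the exit ball. Each of its steps is a convex combination of a step of $\alpha$ and a step of $\bar f_1$. By property 4 of Lemma~\ref{lem:clock}, its distance from the axis of the clock does not increase, and it advances by at least $\zeta s$ per step until it is past $\Omega$. Afterwards it approaches $p_1$ at the rate $1-\kappa$. So it reaches $B(p_1,\frac1{20})$ in an absolutely bounded number of steps. For small $c_3$ the corresponding $g_1$-orbit enters the interior of $B(p_1,\frac1{10})$, which $g_1$ maps into itself. Compactness of $P$ gives 4).
\end{proof}

\begin{Prop}\label{prop:invis}
If $T\ge4T_0$, the set $R$ is $2^{-T}$-invisible for $G$.
\end{Prop}

\begin{proof}
Orbits that stay in $B_\infty$ never visit $R$, so consider an orbit that has entered $E$. Almost surely the word $0^{T_0}$ occurs later, and after each occurrence the point is in $P$. By claims 2 and 3 of Lemma~\ref{lem:dyn}, a point of $P$ cannot leave $Y^+\subset B(0,100)$ before the word $1^T$ occurs.

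Let $\mathcal E$ be the set of sequences such that, for some $j\ge0$, we have $\omega_{-j-T}\dots\omega_{-j-1}=1^T$ and the word $\omega_{-j}\dots\omega_{-1}$ does not contain $0^{T_0}$. We have shown that for all large $t$ a visit to $R$ at time $t$ implies $\sigma^t\omega\in\mathcal E$. The measure of $\mathcal E$ is at most
$$
m^{-T}\sum_{j\ge0}(1-m^{-T_0})^{\lfloor j/T_0\rfloor}=T_0\,m^{T_0-T}\le m^{2T_0-T}\le m^{-T/2}\le2^{-T}.
$$
The ergodic theorem for $\sigma$ completes the proof.
\end{proof}

\section{The size of the statistical attractor}\label{sec:attr}

\begin{Prop}\label{prop:attr}
If $d_1(F,G)\le c_3\nu$ and $G$ has delay $T$ for some $T$, then $G$ has distortion at most $1.9$ and satisfies~\eqref{eq:attr}.
\end{Prop}

The distortion bound is clear. All the maps $g_i$ expand distances in $B_\infty$ uniformly, so for each $\omega$ at most one point stays there forever. By Fubini's theorem and Lemma~\ref{lem:dyn}, almost every orbit enters $E$, then enters $P\subset Q^+$, and never leaves $Q^+$. Hence $\pi\Ast(G)\subset Q^+$.

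\subsection{Critical words}

Call a point $z$ \emph{attainable} if for every neighborhood $U$ of $z$ some composition of the maps $g_i$ sends $E$ into $U$. The corresponding word, critical for $U$ in the terminology of~\cite{IV}, occurs with positive frequency in almost every $\omega$. So almost every orbit visits $\pi^{-1}U$ with positive lower frequency. Since $\pi\Ast(G)$ is closed, it contains every attainable point. Images of attainable points under the maps $g_i$ are attainable. Thus the next two lemmas complete the proof of Proposition~\ref{prop:attr}.

\begin{Lem}
Every point of $V=B(0,\rho)$ is attainable.
\end{Lem}

\begin{proof}
Let $x\in V$, and choose $i$ with $\langle x,p_i\rangle\ge4\rho|x|$. Then $|x-\kappa p_i|\le(1-2\kappa)\rho$. For $|x|\le\rho/2$ this is the triangle inequality. For $|x|\ge\rho/2$ it follows from
$$
|x-\kappa p_i|^2\le|x|^2-8\kappa\rho|x|+\kappa^2\le(|x|-2\kappa\rho)^2 .
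$$
Hence $|\bar f_i^{-1}(x)|\le(1-\kappa)\rho$, and the map $y\mapsto\bar f_i^{-1}(x-u_i(y))$ sends $V$ into itself. Its fixed point is a $g_i$-preimage of $x$ in $V$.

So, given $z\in V$ and $l\in\mathbb N$, there is an orbit $z_0,\dots,z_l=z$ in $V$ whose letters differ from $*$. Apply the same letters to any $y_0\in B(p_1,\frac1{10})$, and call the resulting points $y_j$. As long as they remain in $B(0,2)\setminus\Omega$,
$$
y_{j+1}-z_{j+1}=(1-\kappa)(y_j-z_j)+u_i(y_j)-u_i(z_j),
$$
where $i$ is the current letter. Thus $y_j-z_j$ differs from $(1-\kappa)^j(y_0-z_0)$ by at most $200c_3/\kappa\le\frac1{10}$. Therefore $y_j$ is within $0.4$ of the segment $[0,p_1]$. This segment is at distance $1$ from $p_0$, so by induction the points $y_j$ always remain in $B(0,2)\setminus\Omega$.

Since $\Lip u_i\le\kappa/2$, the same formula gives $|y_l-z|\le2(1-\kappa/2)^l$. By Lemma~\ref{lem:dyn}, some map $g_1^tg_0^{T_0}$ sends $E$ into $B(p_1,\frac1{10})$. As $l$ is arbitrary, $z$ is attainable.
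\end{proof}

\begin{Lem}
The backward $g_*$-orbit of every point of $Q^-$ enters $V$.
\end{Lem}

\begin{proof}
The cube $Q'=[-\frac12,100n-500]^k$ contains $Q^-$ and is disjoint from $\Omega$. Its image under $\bar f_*$ contains its $\kappa/2$-neighborhood. By the fixed point argument above, $x'=g_*^{-1}(x)$ lies in $Q'$ for every $x\in Q'$. Since $\xi\ge1$ on $[1,100n-1]$, each coordinate satisfies $x'_j\le\max(1,x_j-\kappa/2)$. So the backward orbit eventually stays in $[-\frac12,1]^k$. There $\bar f_*$ is the multiplication by $1+\kappa$, whence $|x'|\le(|x|+100c_3)/(1+\kappa)$. The upper limit of the norms is at most $100c_3/\kappa<\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $c\le\min(c_1,c_2\delta_0,c_3,r_0)$ be a small absolute constant. Build $F$ from the plug of Proposition~\ref{prop:cascade} with $r=c/n$. By~\eqref{eq:delay}, every $G$ with $d_1(F,G)\le c/n$ has delay $T$, where
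$$
\log T\ge c_1k\big(\log^2n+2\log(1/c)\log n\big).
$$
For small $c$ this gives both $T\ge n^{k(1+c\log n)}$ and $T\ge4T_0$, for all $k\ge2$ and $n>100$. Propositions~\ref{prop:invis} and~\ref{prop:attr} now give the theorem. \qed

\section{Perturbation in the other two distances}\label{sec:other}

\subsection{The distance $d_0$}

\begin{proof}[Proof of Theorem~\ref{thm:C0}]
A) Apply the Series lemma to the trivial plug and the track of Lemma~\ref{lem:tracks}B. This gives a plug of type $(\ell/C,\infty,N)$ with $N\ge c_k\ell^{-k}$. Take $\ell=Cn\delta/c_2$ with the same $C$, and build $F$ from this plug. By~\eqref{eq:delay}, every $G$ with $d_0(F,G)\le\delta$ has delay $N$. For small $\delta$, Proposition~\ref{prop:invis} applies to $G$, and Proposition~\ref{prop:attr} applies to $F$.

B) We perturb $F$ so that it contains a finite automaton. Since $z\in\pi\Ast(F)$, a set of orbits of positive measure visits $\pi^{-1}B(z,\delta/2)$ with positive upper frequency. For almost every fiber orbit $(x_t)$, each limit $\mu$ of its empirical measures is stationary: $\mu=\frac1m\sum_i(f_i)_*\mu$. This is Breiman's argument~\cite{Br}: apply the strong law of large numbers to the bounded martingale differences $\phi(x_{t+1})-\frac1m\sum_i\phi(f_i(x_t))$, for $\phi$ in a countable dense subset of $C(M)$. So some stationary measure $\mu$ has $\mu(B(z,\delta/2))>0$.

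Split $M$ into $N=O_k(\delta^{-k})$ Borel cells of diameter at most $\delta'=\delta/100$, and discard the cells of $\mu$-measure zero. Draw an arrow $A\to A'$ with label $i$ whenever its weight $\mu(A\cap f_i^{-1}A')$ is positive. Each cell has an outgoing arrow with every label. By stationarity, the incoming and outgoing weights agree at each cell, so every arrow lies on a directed cycle.

Fix a cell $A_0$ meeting $B(z,\delta/2)$, and keep only the cells reachable from it. From each of them $A_0$ is reachable. For every cell $A$ and letter $i$ choose one arrow $A\to A^i$ with label $i$. Do this so that, for $A\ne A_0$, one of the chosen arrows begins a shortest path to $A_0$.

Pick points $x_A\in A$ and very small disjoint balls $O_A$ about them. We have $\dist(f_i(x_A),x_{A^i})\le3\delta'$. We use the lemma of Nitecki and Shub~\cite[Lemma 13]{NS}. It states that on a closed Riemannian manifold of dimension at least two, finitely many distinct points can be sent to distinct prescribed points, each at distance less than a small $\eta$, by a diffeomorphism that is $2\pi\eta$-close to the identity in $C^0$. So there is $h_i$, within $8\pi\delta'$ of the identity, that takes each $f_i(x_A)$ into the interior of $O_{A^i}$. Let $\psi$ be a diffeomorphism, supported near the balls $O_A$, that contracts each of them strongly towards its center. Then the maps $g_i=h_if_i\psi$ satisfy $g_i(O_A)\subset O_{A^i}$, and $d_0(F,G)\le\delta$.

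An orbit starting in $\bigcup O_A$ stays there. In each block of $N$ steps it visits $O_{A_0}\subset B(z,\delta)$ with conditional probability at least $m^{-N}$. Hence its lower frequency of visits is almost surely at least $m^{-N}/N>2^{-C'\delta^{-k}}$. These initial points form a set of positive measure.
\end{proof}

\subsection{The distance $d_\pm$}

\begin{proof}[Proof of Proposition~\ref{prop:pm}]
Repeat the construction of the Series lemma along the axis itself, with no special indices and with the speed
$$
s(x)=\min(1,\ s_*+|x|/H),
$$
where $s_*$ is arbitrarily small. The number $t_{\max}$ of steps tends to infinity as $s_*\to0$. Let $z=(0,s_*,0,\dots,0)$, and add the ball $B(z,s_*/4)$ carrying the vector $s_*\be$. Its distance from $K_t$ is at least $|x_t-z|/3$, so Lemma~\ref{lem:ext} still applies. Include in $\psi$ a twist supported in $B(z,s_*^2)$ whose derivative at $z$ is the half-turn $J$ of the $(x_1,x_2)$-plane. We get a plug $\varphi$ of size at most $D_0$ such that
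$$
D\varphi(z)=J,\qquad\|D\varphi(x)^{-1}-I\|\le\tfrac1{10}\quad\text{for }x\notin B(z,s_*^2).
$$

Build $F$ from this plug, and let $d_\pm(F,G)\le c/n$ with a small absolute $c$. In the coordinates of the plug, $u=g_1-\varphi$ satisfies $|u|\le1$ and $\Lip u\le c$. At the point $y=g_1(z)$ the derivative of $g_1^{-1}$ is within $2c$ of $J$. So the derivative of $\varphi^{-1}$ at $y$ is within $3c$ of $J$. Since $\|J-I\|=2$, this forces $\varphi^{-1}(y)\in B(z,s_*^2)$, and therefore $|u(z)|\le2s_*^2$.

As $|x_t|\le6Hs_t$, it follows that on $K_t$
$$
|u(x)|\le2s_*^2+c|x-z|\le s_t/1000,
$$
provided $c$ and $s_*$ are below absolute constants. In the notation of the Series lemma, $\eta_t\le\frac1{10}$ now implies
$$
\eta_{t+1}\le\frac{0.95\,\eta_t+0.001}{1-1/H}\le\frac1{10}.
$$
So $G$ has delay $t_{\max}$, which is as large as we wish. Propositions~\ref{prop:invis} and~\ref{prop:attr} complete the proof.
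\end{proof}

In this proof, closeness of the inverses forces the perturbation almost to vanish at the slowest point of the corridor. In Theorem~\ref{thm:main} the perturbation may have its full size there, and the echo cancels it.

\end{document}
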